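\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rational curves and optimal upper bounds for jet curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rational curves are the only obstruction to a positive upper bound for the curvature of jet metrics. A compact Hermitian manifold $(X,\omega)$ carries a jet metric with curvature less than $\omega$ if and only if each of its rational curves has area greater than $4\pi$. As applications, we compute the least area of a rational curve in terms of curvature, characterize the absence of rational curves by almost nonpositive jet curvature, and characterize uniruled K\"ahler manifolds by an integral curvature inequality.
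\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A rational curve forces positive curvature on a manifold containing it. If $(X,\omega)$ is a compact K\"ahler manifold with holomorphic sectional curvature $H^\omega$, then every non-constant holomorphic map $f:\mathbb{CP}^1\to X$ satisfies
\begin{equation}\label{basic}
(\sup_XH^\omega)\int_{\mathbb{CP}^1}f^*\omega\ge4\pi .
\end{equation}
Tosatti--Y.G.~Zhang \cite{TZ} proved this with a smaller constant. The sharp form is a case of the integral inequalities of Y.~Zhang \cite{Z2}. It bounds from below the invariant
$$\mu_\alpha=\inf\{\sup_XH^\omega\mid\omega\text{ is a K\"ahler metric in }\alpha\}$$
of a K\"ahler class, introduced in \cite{Z1}. It also shows that a manifold of almost nonpositive holomorphic sectional curvature has no rational curves, and it gives a criterion for type IIb singularities of the K\"ahler--Ricci flow \cite{TZ,Z1,Z2}.

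\subsection{Motivations}\label{moti}
Two converse questions arise.
\begin{itemize}
\item[(A)] Is \eqref{basic} the only obstruction to a positive upper bound for curvature?
\item[(B)] Can the absence of rational curves always be certified by curvature?
\end{itemize}
For ordinary metrics both answers are negative. If the normalization of a curve has Euler characteristic $\chi$ and total ramification $b$, then \eqref{basic} holds for that curve with $2\pi(\chi+b)$ in place of $4\pi$. Demailly \cite[\S8]{D1} constructed hyperbolic surfaces containing curves with $\chi+b>0$.

This second obstruction comes from cusps, and every cusp is resolved by passing to jets of high order. It is therefore natural to ask (A) and (B) for Demailly's \emph{jet metrics}, which measure the speed of a curve using finitely many of its derivatives. We show that both answers then become affirmative, on every compact complex manifold.

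\subsection{Main results: the Gauss--Bonnet obstruction is the only one}
A \emph{directed manifold} $(X,V)$ is a complex manifold with a nonzero holomorphic subbundle $V\subset T_X$, not necessarily integrable. The main case is $V=T_X$. Jet metrics are defined in Subsection \ref{jets}. In this paper they are always smooth and nondegenerate on all regular jets.

\begin{thm}\label{main}
Let $(X,V)$ be a compact directed manifold and $\omega$ a Hermitian metric on $X$. The following are equivalent.
\begin{itemize}
\item[(1)] Every rational curve $C$ tangent to $V$ satisfies $\int_C\omega>4\pi$.
\item[(2)] For some $k$, there is a $k$-jet metric on $(X,V)$ with curvature less than $\omega$.
\end{itemize}
\end{thm}

Thus the failure of a curvature bound produces a rational curve, with a sharp bound on its area.

Now let $V=T_X$. A jet metric $G$ has a curvature function $H_G$ on $X$ (Notation \ref{HG}). For the $1$-jet metric given by a K\"ahler metric $\omega$, it is the pointwise maximum of $H^\omega$. Put
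$$\mu^\jet(X,\omega)=\inf_G\sup_XH_G,\qquad d(X,\omega)=\inf_{C\text{ rational}}\int_C\omega,$$
where $G$ runs over jet metrics of all orders and $\inf\emptyset=\infty$.

\begin{thm}\label{formula}
Every compact Hermitian manifold satisfies
$$\max\{\mu^\jet(X,\omega),0\}=\frac{4\pi}{d(X,\omega)}.$$
In particular, $X$ contains no rational curve if and only if it has almost nonpositive jet curvature, that is, $\mu^\jet(X,\omega)\le0$.
\end{thm}

\begin{thm}\label{uniruled}
A compact Hermitian manifold $(X,\omega)$ of dimension $n$ contains a free rational curve if and only if
$$\inf_G\int_X\max\{H_G,0\}\,\omega^n>0.$$
In particular, this inequality characterizes the uniruled compact K\"ahler manifolds.
\end{thm}

\begin{rem}
Our proof gives no bound for the order $k$. Demailly's examples show that it cannot be bounded in terms of the dimension.
\end{rem}

\subsection{Earlier work and the method}
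The implication (2)$\Rightarrow$(1) is Gauss--Bonnet, as in \cite[\S8]{D1}. Demailly \cite[\S7]{D1} conjectured that entire curves are the only obstruction to \emph{negative} jet curvature. Our results concern a different range, in which $X$ may be covered by entire curves. When $V$ has rank one there are no higher jets, and Theorem \ref{main} is essentially contained in Candel's work on laminations \cite{Ca}. Dinh--Nguyen--Vu \cite{DNV} study Euler characteristics of currents that lift to jet spaces, and bound them by means of jet metrics. The existence theorems for rational curves in \cite{Mo,LSWZ,DG} start from a non-nef canonical bundle. That hypothesis plays no role here.

The proof of (1)$\Rightarrow$(2) has three steps. Hahn--Banach duality, in the manner of Sullivan \cite{Su} and Garnett \cite{Ga}, turns the failure of (2) into harmonic currents on all jet spaces. We show that their limit is carried by convergent curves. We then prove a Gauss--Bonnet inequality for this limit, in which only spheres contribute positively. The curves need not be complete and may have cusps and thin necks. We control these with metrics built from Wronskians, which were used on jet towers by Brotbek \cite{Br}, and a Harnack inequality for their envelope.

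\subsection{Organization}
Section \ref{pre} fixes notation. Section \ref{pf} proves Theorem \ref{main}. Section \ref{app} deduces Theorems \ref{formula} and \ref{uniruled} and gives an application to the K\"ahler--Ricci flow.

\section{Preliminaries}\label{pre}
We write $dd^c=\sqrt{-1}\partial\bar\partial$ and identify real $(1,1)$-forms with Hermitian forms, so that $|\partial u|^2=\sqrt{-1}\partial u\wedge\bar\partial u$. Poincar\'e metrics are normalized by $dd^c\log\lambda=\lambda$. The disc of radius $t$ about $0$ is $\D_t$, and $\D=\D_1$. Unless indicated otherwise, the constants $c,C>0$ and those implicit in $\lesssim,\asymp$ do not depend on the jet order $k$.

\subsection{Jet metrics}\label{jets}
We recall the following from \cite[\S\S5--7]{D1}. The Demailly--Semple tower $(X_k,V_k)$ starts from $(X,V)$, and $X_k=P(V_{k-1})$ is the bundle of lines. A non-constant curve $f$ tangent to $V$ has lifts $f_{[k]}$ tangent to $V_k$, and $f'_{[k-1]}$ takes values in $\mathcal O_{X_k}(-1)$.

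The $k$-jets with $f'\ne0$, modulo reparametrization, form the complement $X_k^\reg$ of a divisor. Outside $X_k^\reg$, the bundle $V_k$ projects to zero in $T_X$. An \emph{invariant jet differential} of weight $m$ is a polynomial in $f',\dots,f^{(k)}$, with locally defined holomorphic coefficients, which is multiplied by $(\phi')^m$ under a reparametrization $\phi$. It defines a holomorphic section of $\mathcal O_{X_k}(m)$ over the corresponding part of $X_k$ \cite[Theorem 6.8]{D1}.

\begin{defn}
A \emph{$k$-jet metric} $G$ is a singular Hermitian metric on $\mathcal O_{X_k}(-1)$ whose weights, the logarithms of the squared norms of local frames, are quasi-plurisubharmonic on $X_k$ and smooth on $X_k^\reg$. Over $X_k^\reg$, let $\Theta(G)$ be the restriction to $V_k$ of $dd^c$ of the weights. Fix Hermitian metrics $\omega_k$ on $X_k$. We say that $G$ has \emph{curvature less than $\omega$} if $\Theta(G)+\omega\ge\epsilon\omega_k$ on $V_k$ for some $\epsilon>0$.
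\end{defn}

The metric $G$ induces the conformal metric $G(f)=|f'_{[k-1]}|^2_G|dz|^2$ on a curve $f$. Where $f'\ne0$, we have $f_{[k]}^*\Theta(G)=dd^c\log G(f)$. A $j$-jet metric is also a $k$-jet metric for $k\ge j$, with the same $G(f)$.

\begin{notation}\label{HG}
$H_G(x)$ is the supremum of $-dd^c\log G(f)/f^*\omega$ at $0$, over all germs $f$ tangent to $V$ with $f(0)=x$ and $f'(0)\ne0$. It is lower semicontinuous in $x$.
\end{notation}

For a non-constant $f:\mathbb{CP}^1\to X$ tangent to $V$, the measure $dd^c\log G(f)$ has total mass $-4\pi$ and nonnegative atoms at the critical points. Hence
\begin{equation}\label{GB}
\int_{\mathbb{CP}^1}(H_G\circ f)\,f^*\omega\ge-\int_{\{f'\ne0\}}dd^c\log G(f)\ge4\pi .
\end{equation}
This proves (2)$\Rightarrow$(1) in Theorem \ref{main}.

The metric $\omega$ is itself a $1$-jet metric, and $c\,\omega_1-C\omega\le\Theta(\omega)\le C\omega_1$. More generally, $\omega_{j-1}$ induces a $j$-jet metric with $\Theta>0$ along the fibres of $X_j\to X_{j-1}$. A geometric mean of these, with rapidly decreasing exponents, is a $k$-jet metric $G_k^0$ satisfying
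\begin{equation}\label{coercive}
\Theta(G_k^0)\ge c_k\omega_k-C_k\omega,\qquad c_k>0 .
\end{equation}

\subsection{Charts and patching}\label{patch}
Fix finitely many charts $B$, each identified with the ball of radius $2$ in $\C^n$ and extending past its closure. Let $B(t)$ be the concentric ball of radius $t$. We assume that the balls $B(1/2)$ cover $X$.

Suppose that over each $B(1)$ we have finitely many local jet metrics with plurisubharmonic weights, smooth at the regular jets where they do not vanish. Suppose that their maxima are positive on regular jets, and that the maxima for different charts are comparable. Add to each weight a nonpositive function on $X$ which vanishes on $B(1/2)$ and is very negative near $\partial B(1)$. Then take the regularized maximum \cite[I.5.18]{D2}. The result is a jet metric comparable to the local maxima, with $\Theta\ge-C\omega$. The formula and the constants depend only on the comparison constant and the number of local metrics.

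\subsection{Cells and leaves}
In a chart $B$ with coordinates $Z$, let $x$ be one coordinate and $y$ the others. A regular jet with $dx\ne0$ is the jet of a graph $y(x+\zeta)=\sum a_j\zeta^j$. On $V_k$ we have
\begin{equation}\label{contact}
da_j=(j+1)a_{j+1}\,dx\qquad(j<k).
\end{equation}
The \emph{cell} $\Omega$ of $(B,x)$ consists of the regular jets based in $B(1/2)$ with $|dx|>|dZ|/2n$. On it put
$$q_k^\Omega=\max\{1,|a_2|,|a_3|^{1/2},\dots,|a_k|^{1/(k-1)}\}.$$
Let $q_k$ be the maximum of $q_k^\Omega$ over the cells containing a given jet. It is lower semicontinuous on $X_k^\reg$, with compact sublevel sets. On infinite regular jets put $q=\sup_kq_k$. A jet with $q<\infty$ converges to a graph over a disc of radius $c/q$.

The germs of irreducible analytic curves tangent to $V$ form a disjoint union of Riemann surfaces, with normalizations as charts. We call these surfaces \emph{leaves}. Every non-constant holomorphic curve tangent to $V$ lifts to a leaf. The singular germs, called \emph{cusps}, are discrete in each leaf. The remaining points are the infinite regular jets with $q<\infty$. We also write $\omega$ for its pullback to a leaf.

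A \emph{flow box} is a set $\mathcal T\times\Delta$ of regular points. Here $\Delta$ is a disc in the $x$-plane of a cell, and $\mathcal T$ is a compact family of graphs over $2\Delta$, tangent to $V$, whose $1$-jets lie in a compact part of the cell. Countably many flow boxes cover the regular points.

\subsection{Cartan's estimate}
Write $M_p(t)=\max_{|z|\le t}|p|$. We use the following form of the minimum modulus theorem \cite[Ch.~I, Theorem 11]{Le}. If $p\not\equiv0$ is holomorphic on $\D$, $20t<1$ and $M_p(20t)\le e^KM_p(t)$, then
\begin{equation}\label{cartan}
|p|\ge e^{-CK}M_p(t)\quad\text{on some circle }|z|=\rho,\quad t\le\rho\le2t,
\end{equation}
where $C$ is an absolute constant.

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{Two sequences of jet metrics}
The first sequence detects the radius of convergence of a jet.

\begin{lem}\label{Q}
We have $q_k^\Omega\asymp q_k$ on each cell $\Omega$. For $k\ge2$ and each $\Omega$, there is a $k$-jet metric $Q=Q_k^\Omega$ on $X$ with $\Theta(Q)\ge-C\omega$ and $Q\asymp q_k^{2/3}\omega$. On $\Omega$ it is a constant multiple of $e^{2u/3}|dx|^2$, where $u$ is plurisubharmonic, $q_k^\Omega\le e^u\le2q_k^\Omega$, and
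\begin{equation}\label{eik}
e^{2u}|dx|^2\lesssim\omega_1+dd^cu+|\partial u|^2,\qquad |da_k|^2\lesssim k^2e^{2ku}(dd^cu+|\partial u|^2)
\end{equation}
on $V_k$.
\end{lem}

\begin{proof}
For any chart and any coordinate $x$, the components of $(x')^{2j-1}a_j$ are invariant jet differentials. So are those of $P_j=(x')^{3(j-1)}a_j$ for $j\ge2$. Define a local jet metric $Q^x$ by
$$|x'|^6(Q^x)^{-3}+\sum_{j=2}^k|P_j|^2(Q^x)^{-3(j-1)}=1,$$
with $Q^x=0$ if $x'$ and all $P_j$ vanish. Its weight is plurisubharmonic, being a convex increasing function of $\log|x'|$ and the $\log|P_j|$. Where $dx\neq0$ we have $Q^x=e^{2u/3}|dx|^2$, where $s=e^{-u}$ solves
\begin{equation}\label{s}
s^2+\sum_{j=2}^k|a_j|^2s^{2(j-1)}=1 .
\end{equation}
This gives the stated bounds for $e^u$.

Take a jet in $\Omega$. Its Taylor polynomial is a curve with bounded derivative on a disc of radius $\rho=c/q_k^\Omega$. Let $\tilde x$ be a coordinate of any chart $\tilde B$ with the base point in $\tilde B(1)$, and suppose $b=|\tilde x'(0)|>0$. Then $\tilde x$ is invertible over a disc of radius $cb^2\rho$, on which $\tilde y$ varies by at most $Cb\rho$. Cauchy's inequalities give
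$$|\tilde P_j|\le C^jb^{j-2}\rho^{1-j}\le(Cq_k^\Omega)^{j-1}.$$
Hence $Q^{\tilde x}\lesssim(q_k^\Omega)^{2/3}\omega$, and by continuity this also holds for $b=0$. Thus the $q_k^\Omega$ are mutually comparable, and Subsection \ref{patch} applies. We first multiply the metric $Q^x$ belonging to $\Omega$ by a large constant, so that it dominates the others on $\Omega$.

To prove \eqref{eik}, put $m_i=s^2+\sum_j(j-1)^i|a_j|^2s^{2(j-1)}$. Then $1\le m_1\le m_2\le k^2$. Differentiating \eqref{s} twice gives
$$2m_1\,dd^cu=4s^2|\partial u|^2+\sum_{j=2}^ks^{2(j-1)}|da_j-2(j-1)a_j\partial u|^2 .$$
Therefore $\sum_js^{2(j-1)}|da_j|^2\le8m_2(dd^cu+|\partial u|^2)$. The term $j=k$ gives the second inequality in \eqref{eik}. By \eqref{contact}, the other terms add up to at least $(s^{-2}m_2-1-|a_2|^2)|dx|^2$. Since $(1+|a_2|^2)|dx|^2\lesssim\omega_1$, the first inequality follows.
\end{proof}

The second sequence is nearly nondegenerate at every cusp. For a non-constant holomorphic $f:\D\to B(1)$, let
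$$\mathcal F=\{R\circ f\mid R\text{ holomorphic on }B(2),\ |R|\le1\},$$
and define
$$\beta(z_0)=\sup\{|b|^{1/j}\mid j\ge1,\ b(z-z_0)^j+O((z-z_0)^{j+1})\in\mathcal F\}.$$
By Cauchy's inequalities, $0<\beta(z_0)\le(1-|z_0|)^{-1}$. This quantity is a local version of the canonical semi-norm of Bost and Chambert-Loir \cite{BC}.

\begin{lem}\label{G}
There are $k$-jet metrics $G_k$ with $\Theta(G_k)\ge-C\omega$ which converge at every regular point of every leaf to a limit $G_\infty$. If $f$ as above is tangent to $V$, then wherever $f'\ne0$,
$$f^*\omega\lesssim G_k(f)\lesssim G_\infty(f)\asymp\beta^2|dz|^2 .$$
\end{lem}

\begin{proof}
Give polynomials on $\C^n$ the $\ell^2$ norm of their coefficients. For a regular germ $f$ in a chart, let $b_j$ be the largest $|b|$ such that $P(f(z)-f(0))=bz^j+O(z^{j+1})$ for some $P$ with $\|P\|\le1$. We may assume $\deg P\le j$. Put
$$F_k=(b_1\cdots b_k)^{4/(k(k+1))},\qquad G_k^B=\Big(\sum_{j\le k}F_j^k\Big)^{1/k}.$$

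The product $(b_1\cdots b_k)^2$ is the Gram determinant of the functionals which assign to $P$ the Taylor coefficients of $P(f-f(0))$ of orders $0,\dots,k$. By the Cauchy--Binet formula, it is a constant times a sum of squared moduli of Wronskians of monomials in $f-f(0)$. These are invariant jet differentials of weight $k(k+1)/2$. So $G_k^B$ has plurisubharmonic weights. Also $F_1=|f'|^2$, and $G_k^B\to\sup_jF_j$.

A polynomial of degree at most $j$ and norm at most $1$ is bounded by $C^j$ on a fixed ball. Conversely, a holomorphic function bounded by $1$ on a fixed ball has a Taylor polynomial of degree $j$ with $\ell^1$ norm at most $C^j$. Consequently $b_j$ changes by a factor at most $C^j$ under a change of chart, and $b_j\le(C\beta)^j$. So the $G^B_k$ can be patched, with a formula independent of $k$, and $\sup_jF_j\lesssim\beta^2$.

For the reverse bound, take $R\circ f=bz^{j_0}+\cdots$ in $\mathcal F$. Let $P$ be the Taylor polynomial of $R$ of degree $j_0$ at $f(0)$. Choose a coordinate $x$, centred at $f(0)$, with $x'(0)\ne0$. The polynomials $P^lx^i$ give
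$$b_{lj_0+i}\ge(C^{-j_0}|b|)^l|x'(0)|^i.$$
Hence $\liminf b_j^{1/j}\ge|b|^{1/j_0}/C$, and $\liminf F_k\gtrsim\beta^2$.
\end{proof}

\subsection{A Harnack inequality}
\begin{prop}\label{harnack}
Let $f:\D\to B(1)$ be holomorphic and injective outside a countable set. Then the oscillation of $\log\beta$ on $\D_r$, where $r=10^{-4}$, is bounded by an absolute constant.
\end{prop}

The hypothesis holds for every injective disc in a leaf over $B(1)$. Indeed, a curve of pairs $z\ne z'$ with $f(z)=f(z')$ would give two distinct points with the same germ.

\begin{proof}
Put $A=-\log\beta$.

\emph{Step 1.} Suppose that $p\in\mathcal F$ has exactly $d\ge1$ zeros in $\D_\rho$, where $\rho<1$, and that $|p|\ge\eta>0$ on $|z|=\rho$. We claim:
\begin{itemize}
\item[(a)] if $p$ vanishes to order at least $J\ge1$ at $z_0\in\D_\rho$, then $\beta(z_0)\ge\eta^{1/J}/2$;
\item[(b)] for every $z_0\in\D$ and all large $N$, some $\tilde p\in\mathcal F$ vanishes to order at least $dN-1$ at $z_0$ and satisfies $M_{\tilde p}(\rho)\ge(\eta/3)^N$.
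\end{itemize}
The map $p:U=\{|z|<\rho,\ |p|<\eta\}\to\D_\eta$ is proper of degree $d$. By the injectivity assumption, there is a linear function $\ell$, bounded by $1$ on $B(2)$, such that $g=\ell\circ f$ takes $d$ distinct values on some fibre. It then does so on all fibres outside a discrete set.

For (a), consider the interpolation polynomial
$$\Phi_j(\xi,Y)=\sum_{\zeta\in p^{-1}(\xi)}(\zeta-z_0)^j\prod_{\zeta'\ne\zeta}(Y-g(\zeta')),$$
where the fibres are taken in $U$. It is holomorphic in $\xi\in\D_\eta$ and bounded by $d\,2^{j+d}$ for $|Y|\le1$. We have $\Phi_j(p,g)=(z-z_0)^j\delta(z)$, where $\delta$ is independent of $j$ and does not vanish identically on any component of $U$. Write $\delta=\delta_0(z-z_0)^e+\cdots$ with $\delta_0\ne0$.

Keep the powers of $\xi$ less than $L=\lfloor(j+e)/J\rfloor+1$ in $\Phi_j$. The resulting polynomial is bounded by $Ld\,2^{j+d}\eta^{-L}$ on the unit bidisc. Its value at $(p,g)$ is $\delta_0(z-z_0)^{j+e}+\cdots$. Hence
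$$\beta(z_0)^{j+e}\ge|\delta_0|\eta^L/(Ld\,2^{j+d}).$$
Letting $j\to\infty$ gives (a).

For (b), a dimension count gives $\tilde p=\sum_{i<d}A_i(p)g^i$ vanishing to order at least $dN-1$ at $z_0$, where the $A_i$ are polynomials of degree less than $N$ whose coefficients have total modulus $1$. Choose $\eta'\in(\eta/2,\eta)$ such that $g$ takes $d$ distinct values on every fibre over $|\xi|=\eta'$. Inverting the Vandermonde matrix gives $|A_i|\le C'M_{\tilde p}(\rho)$ on this circle, with $C'$ independent of $N$. Some $|A_i|$ reaches $(\eta')^N/(dN)$ there. This proves (b).

\emph{Step 2.} Let $40t<1$ and $z_0\in\D_t$. Suppose that $p\in\mathcal F$ has at least $d\ge1$ zeros in $\D_t$, and that $M_p(t)\ge e^{-T}$ with $T\ge1$. Then
\begin{equation}\label{rough}
A(z_0)\le CT/d+\log2 .
\end{equation}
Indeed, \eqref{cartan} with $K=T$ and (b) give $\tilde p$ of order at least $dN-1$ at $z_0$ with $M_{\tilde p}(2t)\ge e^{-CTN}$. Now apply \eqref{cartan} and (a) to $\tilde p$.

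\emph{Step 3.} Let $t\in\{2r,4r\}$, and let $0\not\equiv p\in\mathcal F$ vanish somewhere in $\D_r$. Write $M_p(t)=e^{-T}$ and $M_p(20t)=e^KM_p(t)$. Then for $z_0\in\D_r$,
\begin{equation}\label{doubling}
K\,(A(z_0)-\log2)\le C(T+1).
\end{equation}
To see this, apply Jensen's formula to $p-a$ between the radii $t$ and $40t$, and average over $|a|=M_p(t)$. The result is the mean of $\log^+(|p|/M_p(t))$ on $|z|=40t$, which is at least $K/3$ by the Poisson inequality. So for some such $a$, the function $(p-a)/2\in\mathcal F$ has at least $K/12$ zeros in $\D_{40t}$. Its modulus reaches $e^{-T}/2$ there. Now \eqref{rough} gives \eqref{doubling}.

\emph{Step 4.} Let $z_0,z_1\in\D_r$, and put $a=\max\{A(z_1),0\}+1+\log(1/r)$. Since $A(z_1)\ge-1$, it suffices to prove $A(z_0)\le a+C$. We may assume $A(z_0)\ge a+\log2$.

By the definition of $\beta(z_1)$ and Cauchy's inequality, some $p\in\mathcal F$ has order $J\ge1$ at $z_1$ and $M_p(2r)\ge e^{-aJ}$. By \eqref{doubling}, its exponent $K$ is at most $CJ$. So \eqref{cartan} gives $|p|\ge e^{-(a+C)J}$ on a circle of radius between $2r$ and $4r$.

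For large $N$, (b) gives $\tilde p$ of order at least $J'=JN-1$ at $z_0$ with $M_{\tilde p}(4r)\ge e^{-(a+C)J'}$. By \eqref{doubling} and \eqref{cartan} again, $|\tilde p|\ge e^{-(a+C)J'}$ on a circle of radius between $4r$ and $8r$, with a larger $C$. Finally, (a) gives $A(z_0)\le a+C$.
\end{proof}

\subsection{From duality to a measure on curves}
\begin{prop}\label{measure}
Suppose that (2) in Theorem \ref{main} fails. Then there is a probability measure $m$ on the regular points of the leaves with the following properties.
\begin{itemize}
\item[(i)] $\int\min\{q,e^L\}^2\,dm\lesssim L$ for $L\ge1$.
\item[(ii)] $\int\Theta(G_j)/\omega\;dm\le-1$ for every $j$. Moreover $\Theta(\omega)/\omega\in L^1(m)$, and $\int dd^c\psi/\omega\;dm=0$ for $\psi\in C^\infty(X)$.
\item[(iii)] In each flow box, the conditional measures of $m$ on the graphs have the form $h\omega$, with $h$ positive and harmonic.
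\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: duality.} Fix $k\ge2$. Let $\mathcal A_k$ consist of $\omega$, $G_k^0$, $G_1,\dots,G_k$ and the $Q_k^\Omega$. We regard Hermitian forms on $V_k$ as functions on the compact space $P(V_k)$, by evaluating them on unit vectors. For $G\in\mathcal A_k$, extend $\Theta(G)+\omega$ from the part over $X_k^\reg$ by taking lower limits. The extension is lower semicontinuous. It is nonnegative at the added points, because $\Theta(G)$ is bounded below by a multiple of $\omega$, and $\omega$ vanishes there.

Geometric means of members of $\mathcal A_k$, multiplied by $e^\psi$ with $\psi\in C^\infty(X_k)$, are jet metrics. So no convex combination of the extended functions, plus $dd^c\psi$, is everywhere positive. By the minimax theorem there is a probability measure $T_k$ on $P(V_k)$ which gives all these functions nonpositive integral. By \eqref{coercive}, $T_k(\omega)>0$.

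Rescale so that $T_k(\omega)=1$, and restrict $T_k$ to the part over $X_k^\reg$. We obtain
\begin{equation}\label{T}
T_k(\Theta(G))\le-1\quad(G\in\mathcal A_k),\qquad T_k(dd^c\psi)=0
\end{equation}
for $\psi\in C_c^\infty(X_k^\reg)$ and for $\psi\in C^\infty(X)$. Let $m_k$ be the probability measure $g\mapsto T_k(g\omega)$ on $X_k^\reg$.

\emph{Step 2: estimates.} By \eqref{T} and the uniform lower bounds for curvature, $T_k(\omega_1)$ and $T_k(|\Theta(Q_k^\Omega)|)$ are bounded. Put $U=\log(Q_k^\Omega/\omega)+C\ge0$. This function is proper on $X_k^\reg$, and $T_k(|dd^cU|)\lesssim1$.

Apply \eqref{T} to $\theta(U)$, where $\theta$ is convex, $\theta''=1/L$ on $[0,L]$, $\theta=0$ on $[2L,\infty)$, and $|\theta'|\le2$ on $[0,\infty)$. We get
\begin{equation}\label{energy}
T_k(\one_{U\le L}|\partial U|^2)\lesssim L\qquad(L\ge1).
\end{equation}
On $\Omega$ we have $dd^cu=\frac32\Theta(Q_k^\Omega)$ and $|\partial u|^2\lesssim|\partial U|^2+\omega_1$. So \eqref{eik}, used for each cell, gives
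\begin{equation}\label{top}
\int_{q_k\le e^L}q_k^2\,dm_k\lesssim L,\qquad T_k(\one_\Omega\one_{q_k\le M}|da_k|^2)\le C_Mk^2(2M)^{2k}.
\end{equation}
Summing over the ranges $e^{L+i}<q_k\le e^{L+i+1}$, we deduce $\int\min\{q_k,e^L\}^2dm_k\lesssim L$.

Hence the projections of the $m_k$ to each $X_j^\reg$ are tight. A subsequence converges to a probability measure $m$ on infinite regular jets. Lower semicontinuity gives (i), so $q<\infty$ almost everywhere. For $k>j$ we have $T_k(\Theta(G_j))=\int\Theta(G_j)/\omega\;dm_k$, and the integrand is continuous on $X_{j+1}^\reg$ and bounded below. This gives the first assertion of (ii). The others follow in the same way, using that $dd^c\psi/\omega$ is bounded and continuous.

\emph{Step 3: harmonicity.} Let $\mathcal T\times\Delta$ be a flow box in $\Omega$, and let $\chi\in C_c^\infty(\Delta)$. We prove that
\begin{equation}\label{harm}
\int_{\mathcal T\times\Delta}dd^c\chi/\omega\;dm=0 .
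\end{equation}
Applied to all compact subfamilies of $\mathcal T$, this gives (iii) by Weyl's lemma.

Fix a large $L$. Let $\vartheta_k=\theta(U/L)$, where now $\theta$ is a cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. On its support $q_k\le M=Ce^{3L}$. By \eqref{energy},
\begin{equation}\label{cutoff}
T_k(|dd^c\vartheta_k|+|\partial\vartheta_k|^2)\lesssim1/L .
\end{equation}
Choose $\delta$ much smaller than $1/M$. Write $\chi$ as a finite sum $\sum\chi_p$, with $\chi_p$ supported in the $\delta$-disc about a point $x_p\in\Delta$. Let
$$\tau_j=\sum_{i=j}^k\binom ij a_i(x_p-x)^{i-j}$$
be the $j$-th Taylor coefficient of the jet after re-expansion at $x_p$. By \eqref{contact} its differential telescopes:
\begin{equation}\label{transport}
d\tau_j=\binom kj(x_p-x)^{k-j}da_k\quad\text{on }V_k .
\end{equation}

The coefficient sequences at $x_p$ of the members of $\mathcal T$ form a compact set in the product topology. Choose smooth compactly supported functions $g_{p,J}(\tau_0,\dots,\tau_J)$, with values in $[0,1]$, converging pointwise to its indicator as $J\to\infty$. If $\delta$ is small and the supports are close to that set, then $\chi_pg_{p,J}\vartheta_k$ is compactly supported in $\Omega$. Apply \eqref{T} to this function. By \eqref{top}, \eqref{cutoff}, \eqref{transport} and Cauchy--Schwarz, every term containing a derivative of $g_{p,J}$ tends to zero as $k\to\infty$, since $2M\delta<1$. Thus
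\begin{equation}\label{almost}
T_k\big(g_{p,J}\,dd^c(\chi_p\vartheta_k)\big)\to0 .
\end{equation}

Extend $k$-jets in $\Omega$ by setting $a_j=0$ for $j>k$. Then the three measures
$$\vartheta_k|dx|^2T_k,\qquad dx\,\overline{\partial\vartheta_k}\,T_k,\qquad dd^c\vartheta_k\,T_k$$
are carried by one compact set of sequences with $|a_j|\le M^{j-1}$ for $j\ge2$. Pass to weak limits $\nu_0,\nu_1,\nu_2$. On that set each $\tau_j$ is continuous for $|x-x_p|\le\delta$. So we may let $k\to\infty$ in \eqref{almost}, and then $J\to\infty$. On the support of $\chi_p$, the limit of $g_{p,J}$ is the indicator of $\mathcal T\times\Delta$, which does not depend on $p$. Summing over $p$ gives
$$\int_{\mathcal T\times\Delta}\big(\chi_{x\bar x}\,d\nu_0+2\operatorname{Re}(\chi_x\,d\nu_1)+\chi\,d\nu_2\big)=0 .$$
By \eqref{cutoff}, $\nu_1$ and $\nu_2$ have mass $O(L^{-1/2})$. On the flow box, $\nu_0$ differs from $(|dx|^2/\omega)m$ by mass at most $C\sup_km_k(U>L)$, which tends to zero as $L\to\infty$. This proves \eqref{harm}.
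\end{proof}

\subsection{Integration along the leaves}
We first describe the local geometry of a leaf $S$. Each component $S_B$ of the part of $S$ over $B(1)$ is hyperbolic. Let $\lambda_B$ be its Poincar\'e metric and $w_B=\max\{1,1/\mathrm{inj}\}$, where $\mathrm{inj}$ is the injectivity radius of $\lambda_B$. Over $B(3/4)$,
\begin{equation}\label{local}
\omega\lesssim\lambda_B\lesssim q^2\omega,\qquad q\lesssim\lambda_B/\omega,\qquad|\partial\log(\lambda_B/\omega)|^2\lesssim q^2\omega .
\end{equation}
The first two inequalities are the Schwarz lemma. For the third, the covering map $\D\to S_B$ centred at the point is a bounded map to $\C^n$ with derivative $b\asymp(\omega/\lambda_B)^{1/2}$ at $0$. It therefore gives a graph of bounded slope over a disc of radius $cb^2$. The fourth is Koebe's distortion theorem, applied to the lift to $\D$ of the graph of radius $c/q$.

By Koebe's theorem, $w_B^2\lambda_B$ is comparable to the infimum of $|\phi'(0)|^{-2}$ over injective discs $\phi:\D\to S_B$ centred at the point. Restricting discs to a fixed smaller radius, we see that $\lambda_B$ and $w_B^2\lambda_B$ are independent of $B$ up to bounded factors over the balls $B(3/4)$. With a partition of unity $\chi_B$ subordinate to the $B(1/2)$, put
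$$\rho=\sum\chi_B\lambda_B,\qquad\sigma=\sum\chi_Bw_B^2\lambda_B,\qquad w=(\sigma/\rho)^{1/2}.$$
Then $\omega\lesssim\rho\le\sigma\lesssim q^2\omega$. The function $w$ varies by a bounded factor on $\rho$-balls of a fixed small radius.

Every point is the centre of an injective disc in some $S_B$ on which $\sigma\asymp|dz|^2$. Fix $\epsilon_0>0$ so that the $\sigma$-ball of radius $2\epsilon_0$ lies in the image of $\D_r$ under this disc. We call $\sigma$-balls of radius $\epsilon_0$ \emph{small balls}. All these objects depend measurably on the germ, as they are defined by extremal problems over countable unions of compact families of discs.

Now let $m$ be as in Proposition \ref{measure}. Since the densities in (iii) are positive, the transverse measure classes of the flow boxes are preserved by analytic continuation. Each leaf meets each transversal in a countable set. The Radon--Nikodym cocycle of this countable equivalence relation \cite{FM} glues the densities into a positive harmonic function $h$ on the regular part of almost every leaf, unique up to a constant factor. Fubini's theorem in pairs of flow boxes gives, for measurable $F\ge0$,
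\begin{equation}\label{mtp}
\int\frac1{h(\gamma)}\int_SF(\gamma,\gamma')h(\gamma')\,\omega(\gamma')\,dm(\gamma)=\int\!\!\int_SF(\gamma,\gamma')\,\omega(\gamma)\,dm(\gamma').
\end{equation}

For a kernel $\kappa\ge0$ put $\bar\kappa(\gamma')=\int_S\kappa(\gamma,\gamma')\omega(\gamma)$. Let $\kappa_0$ be the kernel
$$(1-\operatorname{dist}_\sigma(\gamma,\gamma')/\epsilon_0)_+\,(\sigma/\omega)(\gamma),$$
divided by the function of $\gamma'$ which makes $\bar\kappa_0=1$. Both $\kappa_0$ and $|d_{\gamma'}\kappa_0|_\sigma$ are at most $C(\sigma/\omega)(\gamma)$, and they vanish unless $\gamma'$ is in the small ball about $\gamma$.

The \emph{average} $\av\nu$ of a measurable family $\nu$ of measures on the leaves is defined by the case $\kappa=\kappa_0$ of the identity
\begin{equation}\label{kernel}
\av{\bar\kappa\nu}=\int\frac1{h(\gamma)}\int_S\kappa(\gamma,\gamma')h(\gamma')\,d\nu(\gamma')\,dm(\gamma).
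\end{equation}
The identity then holds for every $\kappa$. To see this, apply \eqref{mtp} to
$$F(\gamma,\gamma'')=h(\gamma'')^{-1}\int_S\kappa(\gamma,\cdot)\kappa_0(\gamma'',\cdot)h\,d\nu .$$
Also $\av{g\omega}=\int g\,dm$, by \eqref{mtp}.

\begin{lem}\label{stokes}
On almost every leaf, $h$ extends harmonically across the cusps. Moreover:
\begin{itemize}
\item[(1)] If $\nu\ge0$ has uniformly bounded mass on small balls and $g\ge0$, then $\av{g\nu}\lesssim\av{g^*\sigma}$, where $g^*$ is the supremum of $g$ on the small ball about a point.
\item[(2)] If $Y$ is a leafwise $1$-form such that $|Y|_\sigma\sigma$ and $|d(hY)|/h$ have finite averages, then $\av{d(hY)/h}=0$.
\end{itemize}
\end{lem}

\begin{proof}
Near a cusp of multiplicity $e$, choose a parameter $z$ with $x-x_0=z^e$, where $x$ is the coordinate of a cell containing the limiting direction. Then $\omega\asymp|z|^{2e-2}|dz|^2$. Also $q\gtrsim|z|^{-e}$, because the graph of radius $c/q$ cannot reach the cusp. Write $h=a\log(1/|z|)+\text{harmonic}$, with $a\ge0$. If $a>0$, the integral of $h\min\{q,e^L\}^2\omega$ near the cusp grows at least like $L^2$. By (i), \eqref{kernel} and Fatou's lemma, this occurs on almost no leaf.

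Harnack's inequality for $h$ on small balls now gives (1). For (2), integrate by parts:
$$\int_S\kappa_0\,d(hY)=-\int_Sd_{\gamma'}\kappa_0\wedge hY.$$
Apply \eqref{kernel} to the right side. The integrals converge absolutely, and $\int_Sd_{\gamma'}\kappa_0\,\omega(\gamma)=d\bar\kappa_0=0$.
\end{proof}

The next lemma says that long necks are rare.

\begin{lem}\label{thin}
We have $\av\rho<\infty$, and $\av{\one_{w\le R}\,w\rho}=o(\log R)$ as $R\to\infty$.
\end{lem}

\begin{proof}
Fix $B$ and put $t=\log(\lambda_B/\omega)$. Let $\chi\in C^\infty_c(B(3/4))$ be nonnegative and equal to $1$ on $B(5/8)$. Let $\psi$ be concave, with $\psi(t)=t$ for $t\le L$, $\psi$ constant for $t\ge2L$, and $|\psi''|\lesssim1/L$.

By \eqref{local}, $\Psi=\chi(\psi(t)-\psi(\infty))$ is supported where $q\lesssim e^{2L}$. Lemma \ref{stokes}(2), with $Y=d^c\Psi-\Psi d^c\log h$, gives $\av{dd^c\Psi}=0$. Also $\av{dd^c\chi}=0$ by (ii). Hence $\av{dd^c(\chi\psi(t))}=0$. Since $dd^ct=\lambda_B-\Theta(\omega)$, the bounds \eqref{local} yield
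$$\av{\chi\psi'(t)\lambda_B}\lesssim\av{|\Theta(\omega)|}+\frac1L\int_{q\lesssim e^{2L}}q^2\,dm+\int q\,dm\lesssim1,$$
where we used (i) and (ii). Letting $L\to\infty$ gives $\av{\one_{B(5/8)}\lambda_B}<\infty$, so $\av\rho<\infty$.

The surface $S_B$ has no punctures. Indeed, the bounded map to $B(1)$ would extend across a puncture, with value in $B(1)$ by the maximum principle, and its lift to the leaf would fill the puncture.

So the thin part of $S_B$ consists of collars. The annular cover associated with a short closed geodesic is
$$\{\zeta\in\C/2\pi\sqrt{-1}\,\mathbb Z:\ |\operatorname{Re}\zeta|<\pi/2a\},\qquad\lambda_B=\tfrac12\eta^2|d\zeta|^2,\qquad\eta=\frac a{\cos(a\operatorname{Re}\zeta)}.$$
By the Margulis lemma, for a small constant $\eta_0$ the collars $\mathcal C=\{\eta\le\eta_0\}$ are embedded and disjoint. For large $s$, each point with $w_B>s$ lies in a collar and has $\eta\lesssim1/s$. Laurent expansion on the annular cover shows that the image of $\mathcal C$ in $B(1)$ has diameter $O(e^{-c/\eta_0})$. We may therefore assume that every collar meeting the part over $B(1/2)$ lies over $B(5/8)$.

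The mean of $h$ over the circles of a collar is affine in $\operatorname{Re}\zeta$, and $\eta$ is even. The $\lambda_B$-area of $\{\eta\le\delta\}$ is a constant times $(\delta^2-a^2)_+^{1/2}$. Hence for large $s$,
$$\int_{\mathcal C\cap\{w_B>s\}}h\lambda_B\lesssim\frac1s\int_{\mathcal C}h\lambda_B,$$
and the left side vanishes unless $a\lesssim1/s$. Use \eqref{kernel} with the kernel which is constant on each $\mathcal C\times\mathcal C$ and zero elsewhere. We get
$$\av{\one_{B(1/2)}\one_{w_B>s}\lambda_B}\lesssim s^{-1}\av{\one_{B(5/8)}\one_{N_s}\lambda_B},$$
where $N_s$ is the union of the collars with $a\lesssim1/s$. The sets $N_s$ decrease to the empty set. By dominated convergence, $\av{\one_{w>s}\rho}=o(1/s)$. Integration in $s$ finishes the proof.
\end{proof}

\subsection{A Gauss--Bonnet inequality}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (2) fails, and let $m$ be the measure of Proposition \ref{measure}.

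By Lemma \ref{G}, on every leaf the functions $\log G_k$ are uniformly quasi-subharmonic and converge to $\log G_\infty$ in $L^1_{\rm loc}$. We use the quasi-subharmonic representative of the limit, and put $\Theta_\infty=dd^c\log G_\infty\ge-C\omega$. By Proposition \ref{harnack}, $\log(G_\infty/\sigma)$ has uniformly bounded oscillation on $\sigma$-balls of radius $2\epsilon_0$.

In particular $\Theta_\infty$ has no atoms. So the atom of $dd^c\log G_k$ at each cusp tends to zero, and the smooth parts $\Theta(G_k)$ converge weakly to $\Theta_\infty$. By (ii), \eqref{kernel} and Fatou's lemma,
\begin{equation}\label{upper}
\av{\Theta_\infty}\le-1 .
\end{equation}

Let $\Sigma$ be the union of the leaves isomorphic to $\mathbb{CP}^1$, and $\Sigma^c$ the union of the others. On a leaf in $\Sigma$, the function $h$ is constant and $\int_S\Theta_\infty=-4\pi$. Taking $\kappa$ constant on each such leaf in \eqref{kernel}, we obtain
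\begin{equation}\label{spheres}
\av{\one_\Sigma\Theta_\infty}=-\int_\Sigma\frac{4\pi}{\int_S\omega}\,dm .
\end{equation}
We claim that
\begin{equation}\label{others}
\av{\one_{\Sigma^c}\Theta_\infty}\ge0 .
\end{equation}

If $S$ is covered by the disc, let $\lambda$ be its Poincar\'e metric. Then $\lambda\lesssim\rho$, and Harnack's inequality on the universal cover gives $|\partial\log h|^2\lesssim\rho$. If $S$ is covered by the plane, let $\lambda$ be a complete flat metric. In that case $h$ is constant.

Put $u=\log(G_\infty/\lambda)$. In the second case $u$ is defined only up to a constant, which will not matter. In both cases $dd^cu\le\Theta_\infty$. By Koebe's theorem, $\log(\lambda/\sigma)$ has bounded oscillation on balls of radius $2\epsilon_0$, and hence so has $u$. Since $dd^cu\ge-C\sigma$, the measures $|du|_\sigma\sigma$ and $|dd^cu|$ have uniformly bounded mass on small balls.

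Fix $M$. Let $A_M$ be the set where $w\le M$ and, on leaves covered by the disc, also $|u|\le M$. On leaves in $\Sigma^c$ meeting $A_M$, put $E=2+\operatorname{dist}_\sigma(\cdot,A_M)$. Then, with constants depending on $M$,
$$w\lesssim E,\qquad|u|\,|d\log h|_\sigma\lesssim E/w .$$
The first bound holds because $w\gtrsim w(\gamma)$ on the $\sigma$-ball of radius $cw(\gamma)$ about $\gamma$. The second follows from the oscillation bound for $u$.

Let $\chi=(1-\log E/\log R)_+$ on these leaves and $\chi=0$ on all others. Put $Y=\chi(d^cu-u\,d^c\log h)$. As $h$ is harmonic,
$$d(hY)/h=\chi\,dd^cu+d\chi\wedge(d^cu-u\,d^c\log h).$$
The function $w$ is bounded within distance $\epsilon_0$ of the support of $\chi$, and $\av\rho<\infty$. So Lemma \ref{stokes}(1) shows that Lemma \ref{stokes}(2) applies to $Y$. Since $|d\chi|_\sigma\le\one_{E\le R}/(E\log R)$ and $\sigma=w^2\rho$, we obtain
$$|\av{\chi\,dd^cu}|\lesssim\frac1{\log R}\Big\langle\one_{E\lesssim R}\Big(\frac\sigma E+\frac\sigma w\Big)\Big\rangle\lesssim\frac{\av{\one_{w\lesssim R}\,w\rho}}{\log R}.$$
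By Lemma \ref{thin}, this tends to zero as $R\to\infty$. Now
$$\av{\one_{\Sigma^c}\Theta_\infty}\ge\av{\chi\,dd^cu}-C\int_{\Sigma^c}(1-\chi)\,dm .$$
Letting $R\to\infty$ and then $M\to\infty$ proves \eqref{others}.

Combining \eqref{upper}, \eqref{spheres} and \eqref{others} gives
$$\int_\Sigma\frac{4\pi}{\int_S\omega}\,dm\ge1 .$$
As $m$ is a probability measure, some leaf $S\cong\mathbb{CP}^1$ has $\int_S\omega\le4\pi$. It is the normalization of a rational curve tangent to $V$, so (1) fails. Theorem \ref{main} is proved.
\end{proof}

\section{Applications}\label{app}
In this section $V=T_X$. By Lelong's inequality, every compact curve in $X$ has area at least some $a_0>0$.

\subsection{The optimal curvature bound}
\begin{proof}[Proof of Theorem \ref{formula}]
If $X$ contains a rational curve, then \eqref{GB} gives $\mu^\jet(X,\omega)\ge4\pi/d(X,\omega)$. Conversely, let $c>4\pi/d(X,\omega)$. Theorem \ref{main}, applied to $c\,\omega$, gives a jet metric with $H_G\le c$.
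\end{proof}

If $\omega$ is K\"ahler, then $\mu^\jet(X,\omega)$ depends only on the class $\alpha=[\omega]$. Indeed, $\Theta(G)\ge-c\,\omega$ is equivalent to $\Theta(e^{-c\varphi}G)\ge-c(\omega+dd^c\varphi)$. We denote this number by $\mu_\alpha^\jet$. Since K\"ahler metrics are $1$-jet metrics,
$$\mu_\alpha\ge\mu^\jet_\alpha,\qquad\max\{\mu^\jet_\alpha,0\}=\sup_{C\text{ rational}}\frac{4\pi}{\alpha\cdot C},$$
where the empty supremum is $0$. So the lower bound \eqref{basic} for $\mu_\alpha$ becomes an equality once jets are allowed. This answers (A) and (B) of Subsection \ref{moti}.

\subsection{An integral criterion for uniruledness}
A non-constant map $f:\mathbb{CP}^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. A compact K\"ahler manifold is uniruled exactly when such a map exists.

\begin{proof}[Proof of Theorem \ref{uniruled}]
A free map belongs to a holomorphic family $f_b$, parametrized by a ball, whose evaluation map is a submersion. Average \eqref{GB} over $b$ against a smooth probability density with compact support. The average of the measures $(f_b)_*f_b^*\omega$ is at most $C\omega^n$. Hence $\int_X\max\{H_G,0\}\omega^n\ge4\pi/C$ for every $G$.

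Now suppose there is no free map. The space of maps $\mathbb{CP}^1\to X$ is a countable union of complex manifolds. Evaluation is submersive at no non-constant map, because a bundle on $\mathbb{CP}^1$ generated by its sections at one point is globally generated. By Sard's theorem, the union of all rational curves has measure zero.

Given $\epsilon>0$, let $N$ be the union of the rational curves of area at most $4\pi/\epsilon$. It is closed, by Gromov's compactness theorem \cite{Gr,IS}. Choose a smooth $\chi\ge0$ with $\chi=1$ on $N$ and $\int_X\chi\,\omega^n<\epsilon$. Every rational curve has area greater than $4\pi$ for the Hermitian metric $(\epsilon+4\pi\chi/a_0)\omega$. Theorem \ref{main} gives a jet metric with $H_G\le\epsilon+4\pi\chi/a_0$. Thus $\int_X\max\{H_G,0\}\omega^n\le C\epsilon$.
\end{proof}

\subsection{Classes along the K\"ahler--Ricci flow}
Let $X$ be a compact K\"ahler manifold with $K_X$ nef. The K\"ahler--Ricci flow starting in the class $\alpha$ lies at time $t$ in $\alpha_t=\alpha+2\pi t\,c_1(K_X)$. By \cite{TZ}, a rational curve with $K_X\cdot C=0$ forces a type IIb singularity. The next result shows that, among curvature lower bounds valid for all jet metrics, this criterion cannot be improved.

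\begin{cor}
If no rational curve satisfies $K_X\cdot C=0$, then $\mu^\jet_{\alpha_t}\le2/t$ for all $t>0$. Otherwise, $\mu^\jet_{\alpha_t}=4\pi/d_0$ for all large $t$, where $d_0>0$ is the infimum of $\alpha\cdot C$ over such curves.
\end{cor}

\begin{proof}
A curve with $K_X\cdot C\neq0$ has $K_X\cdot C\ge1$, so $\alpha_t\cdot C>2\pi t$. On the other curves $\alpha_t\cdot C=\alpha\cdot C$. Both statements now follow from Theorem \ref{formula}.
\end{proof}

\end{document}
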